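\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nospace]{cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\def\Pr{{\mathbb{P}}}
\def\E{{\mathrm E}}
\allowdisplaybreaks[1]

\begin{document}
\title{An Elementary Proof of the Scaling Exponent Bound\\ of Polar Codes for the AWGN Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fong and Tan proved that the scaling exponent of polar codes for the additive white Gaussian noise (AWGN) channel is at most $4.714$. Their proof depends on a computer-assisted polarization bound for binary-input channels and on the Wasserstein continuity of entropy. This paper gives a short, self-contained proof which needs neither, and which yields the slightly smaller constant $4.7$. Two observations are used: (i) If $Z$ is the Bhattacharyya parameter of a channel and $S$ is the mean square of its posterior bias, then each polarization step contracts the average of $(ZS)^{5/7}$ by a factor that can be checked by hand; (ii) If the input symbols are the centroids of $n$ equiprobable cells of a Gaussian distribution, then convexity controls both the loss in mutual information and the probability of power outage.
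\end{abstract}

\section{Introduction}
\subsection{The Additive White Gaussian Noise Channel}
When a codeword $X^n$ is sent over the additive white Gaussian noise (AWGN) channel, the destination observes
\begin{equation}
Y_k=X_k+N_k,\qquad k=1,2,\ldots,n, \label{channelLaw}
\end{equation}
where the $N_k$ are i.i.d.\ standard normal and independent of $X^n$. Every codeword is required to obey the peak power constraint $\frac1n\sum_{k=1}^n X_k^2\le P$ for a given $P>0$. The capacity of this channel is $\mathrm{C}(P)\triangleq\frac12\log(1+P)$~\cite{Shannon48}.

\subsection{Polar Codes}
Informally, polar codes~\cite{Arikan} have scaling exponent $\mu$ if their gap to capacity at a fixed error probability decays like $n^{-1/\mu}$. For binary-input symmetric channels, the upper bounds $6$, $5.702$, $4.714$ and $4.63$ on $\mu$ were obtained in~\cite{HAU14}, \cite{GB14}, \cite{MHU16} and~\cite{WLVG23} respectively. The last two rely on test functions that are constructed and evaluated by computer.

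Fong and Tan~\cite[Th.~1]{FongTan17} carried the bound $4.714$ over to the AWGN channel. Following Abbe and Barron~\cite{AbbeBarron11} and Abbe and Telatar~\cite{AbbeTelatar12}, they label $n$ input symbols with $\log n$ bits, regard the result as a multiple access channel (MAC), and use one binary polar code per bit. Their analysis has two hard parts. The first is the speed of binary polarization, for which they invoke the computer-assisted result of~\cite{MHU16}. The second is the analysis of an alphabet of Gaussian quantiles with a doubled origin~\cite[App.~B]{FongTan17}, which combines a continuity theorem of Polyanskiy and Wu~\cite{PolyanskiyWu16} with a series of Gaussian tail estimates.

In this paper, we keep their code structure and replace both parts by direct arguments. For the first part, we track the Bhattacharyya parameter $Z$ together with a second parameter $S$. One branch of the polarization step squares $Z$ and the other squares $S$, and the monomial $(ZS)^{5/7}$ can take the place of the numerical test function. Verifying this comes down to three elementary inequalities in one variable and the vertices of a pentagon. No channel symmetry is required. For the second part, we use centroids instead of quantiles. The input is then a conditional expectation of a Gaussian random variable, so that convexity and a crude bound on the quantization error suffice.

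Several ingredients are borrowed. The use of a contracting test function follows~\cite{HAU14,GB14,MHU16}, and the passage to a small power of $Z$ in Proposition~\ref{propCount} is adapted from~\cite[Sec.~III]{MHU16}. Dumer~\cite{Dumer17} gave an elementary proof of polarization based on a product of two channel parameters that are squared by opposite branches. The parameters $Z$ and $S$ were tracked jointly for LDPC codes in~\cite{WKP07}, and moment expansions are a familiar tool in information combining~\cite[Ch.~4]{RU08}. Writing the loss of a finite alphabet as a relative entropy is also standard~\cite{WuVerdu10,AbbeBarron11}. To our knowledge, the contraction inequality in Lemma~\ref{lemmaContraction} is new.

\subsection{Paper Outline}
Section~\ref{secBackground} recalls the polarization recursion. Section~\ref{secMAC} bounds the speed of polarization and applies the bound to binary-input MACs. Section~\ref{secAWGN} describes the codes and the input alphabet for the AWGN channel, Section~\ref{secMain} proves the main result, and Section~\ref{secConclusion} concludes. The two lemmas are proved in the appendices.

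\subsection{Notation}
We write $\log$ and $\ln$ for logarithms to base $2$ and base $e$, $h_2$ for the binary entropy function, and $\oplus$ for addition in GF(2). Mutual information is measured in bits. We let $[i]\triangleq\{1,\ldots,i\}$, $X^n\triangleq(X_1,\ldots,X_n)$ and $X_{[i]}\triangleq(X_j:j\in[i])$, and we adopt the convention $0/0=0$. The blocklength is always $n=2^m$ with $m\ge1$.

\section{Background: Channel Parameters and the Polarization Recursion}\label{secBackground}
\subsection{Two Channel Parameters}
\begin{Definition}
A \emph{pair} $(U|V)$ consists of a random bit $U$ and an arbitrary observation $V$. Let
\[
T\triangleq\Pr\{U=0|V\}-\Pr\{U=1|V\}\qquad\text{and}\qquad B\triangleq\sqrt{1-T^2}.
\]
The \emph{Bhattacharyya parameter} of the pair is $Z=Z(U|V)\triangleq\E[B]$, and its \emph{mean square bias} is $S\triangleq\E[T^2]=1-\E[B^2]$.
\end{Definition}

The maximum a posteriori (MAP) estimate of $U$ from $V$ is wrong with probability
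\begin{equation}
\E[1-|T|]/2\le Z. \label{errorZ}
\end{equation}
If $U$ is uniform, the standard inequality $h_2(x)\ge4x(1-x)$ gives
\begin{equation}
I(U;V)=\E\left[1-h_2\left(\tfrac{1-T}{2}\right)\right]\le S. \label{infoS}
\end{equation}

\subsection{The Polarization Recursion}
Let $(U_1|V_1)$ and $(U_2|V_2)$ be independent copies of a pair. Its two \emph{children} are $(U_1\oplus U_2|V_1,V_2)$ and $(U_2|U_1\oplus U_2,V_1,V_2)$, and we mark their parameters by $-$ and $+$ respectively. Given $(V_1,V_2)$, the sign $(-1)^{U_1\oplus U_2}$ equals $\pm1$ with probability $(1\pm T_1T_2)/2$. Thus $T^-=T_1T_2$, and Bayes' rule gives $B^+=B_1B_2/(1\pm T_1T_2)$. Taking expectations, we obtain
\begin{equation}
Z^+=Z^2,\qquad S^-=S^2,\qquad Z^-=\E\Big[\sqrt{1-T_1^2T_2^2}\Big],\qquad 1-S^+=\E\left[\frac{B_1^2B_2^2}{1-T_1^2T_2^2}\right]. \label{recursion}
\end{equation}

Now let $(X^n,Y^n)$ consist of $n$ independent copies of a pair $(X|Y)$, and let $U^n\triangleq X^nG_n$ over GF(2), where $G_n\triangleq\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes m}=G_n^{-1}$. As in~\cite{Arikan}, the $n$ pairs $(U_k|U^{k-1},Y^n)$ are the $m$th-generation descendants of $(X|Y)$. This follows by induction on $m$: If $U'$ and $U''$ are the images under $G_{n/2}$ of the odd-indexed and even-indexed halves of $X^n$, then $U_{2k-1}=U_k'\oplus U_k''$ and $U_{2k}=U_k''$.

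\section{New Polarization Results for Binary-Input Channels and MACs}\label{secMAC}
\subsection{Polarization for Binary-Input Channels}
Define $\lambda\triangleq\frac12(27/4)^{2/7}=0.8628\ldots$ Since $\log\lambda=(6\log3-11)/7$ and $\log3<1.585$, we have $\lambda<2^{-1/4.7}$. The key step of this paper is the next lemma, which is proved in Appendix~\ref{appContraction}.

\begin{Lemma}\label{lemmaContraction}
Every pair satisfies $Z^-\le2Z$, $S^+\le2S$ and
\begin{equation}
\frac{(Z^+S^+)^{5/7}+(Z^-S^-)^{5/7}}{2}\le\lambda\,(ZS)^{5/7}. \label{contraction}
\end{equation}
\end{Lemma}

Iterating the lemma allows us to count the reliable descendants.

\begin{Proposition}\label{propCount}
There is a universal constant $t>0$ such that for every pair $(X|Y)$ with $X$ uniform and every $n=2^m$,
\begin{equation}
\frac1n\left|\left\{k\in[n]: Z(U_k|U^{k-1},Y^n)\le n^{-4}\right\}\right|\ge I(X;Y)-\frac{t}{n^{1/4.7}}. \label{count}
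\end{equation}
\end{Proposition}
\begin{IEEEproof}
Fix an $\eta\in(0,1/4]$ such that $2^{4\eta}\lambda\le2^{-1/4.7}$, and let $K\triangleq5^{1/\eta}$. For any pair, the quantity $\Psi\triangleq Z^\eta S$ satisfies $\Psi^+\le2Z^\eta\Psi$ and $\Psi^-\le2^\eta\Psi\le1.2\Psi$ by~\eqref{recursion} and Lemma~\ref{lemmaContraction}. Hence
\begin{equation}
\tfrac12(\Psi^++\Psi^-)\le(Z^\eta+0.6)\Psi\le0.8\Psi+K(ZS)^{5/7}. \label{psiStep}
\end{equation}
The last step is clear if $Z^\eta\le0.2$. Otherwise $KZ>1$, and $Z^\eta\Psi\le S\le KZS\le K(ZS)^{5/7}$.

Let $Z_j$, $S_j$ and $\Psi_j$ be the parameters of a uniformly chosen $j$th-generation descendant of $(X|Y)$. By~\eqref{contraction} we have $\E[(Z_jS_j)^{5/7}]\le\lambda^j$, so~\eqref{psiStep} gives $\E[\Psi_{j+1}]\le0.8\,\E[\Psi_j]+K\lambda^j$. Since $\lambda>0.85$, induction yields $\E[\Psi_m]\le20K\lambda^m$. The bits $U^n$ are i.i.d.\ uniform, so the chain rule and~\eqref{infoS} give
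\[
I(X;Y)=\frac1n\sum_{k=1}^nI(U_k;U^{k-1},Y^n)\le\E[S_m]\le\Pr\{Z_m\le n^{-4}\}+n^{4\eta}\,\E[\Psi_m].
\]
The last term is at most $20Kn^{-1/4.7}$, which proves~\eqref{count} with $t=20K$.
\end{IEEEproof}

\subsection{Polar Codes for a Binary-Input MAC}
Consider a memoryless MAC with $m$ binary inputs $X_{[m]}$ and output $Y$, and let $C_{\text{sum}}$ be the value of $I(X_{[m]};Y)$ under i.i.d.\ uniform inputs.

\begin{Definition}[{\cite{AbbeTelatar12}, \cite[Sec.~III]{FongTan17}}]\label{defMAC}
The \emph{uniform-input polar code} with information sets $\mathcal{J}_1,\ldots,\mathcal{J}_m\subseteq[n]$ operates as follows.
\begin{enumerate}
\item The bits $U_{i,k}$, $i\in[m]$, $k\in[n]$, are i.i.d.\ uniform. Those with $k\in\mathcal{J}_i$ form the message $W$. The others are frozen, i.e., known to the destination. Input $i$ transmits $X_i^n\triangleq U_i^nG_n$.
\item The destination decodes the bits in lexicographic order of $(i,k)$. For $k\in\mathcal{J}_i$, it applies the MAP rule of the pair $(U_{i,k}|U_i^{k-1},X_{[i-1]}^n,Y^n)$, with its earlier decisions in place of the earlier bits. The resulting message estimate is $\hat W$.
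\end{enumerate}
We denote the Bhattacharyya parameter of this pair by $Z_{i,k}$, and let $\mathcal{J}_i^{\text{SE}}\triangleq\{k\in[n]:Z_{i,k}\le n^{-4}\}$.
\end{Definition}

\begin{Proposition}\label{propMAC}
With $t$ as in Proposition~\ref{propCount},
\[
\frac1n\sum_{i=1}^m|\mathcal{J}_i^{\text{SE}}|\ge C_{\text{sum}}-\frac{t\log n}{n^{1/4.7}}.
\]
In addition, $\Pr\{\hat W\ne W\}\le n^{-3}\log n$ whenever $\mathcal{J}_i\subseteq\mathcal{J}_i^{\text{SE}}$ for all $i$.
\end{Proposition}
\begin{IEEEproof}
Apply Proposition~\ref{propCount} to each pair $(X_i|X_{[i-1]},Y)$ and add the results, noting that $\sum_{i=1}^mI(X_i;X_{[i-1]},Y)=C_{\text{sum}}$ by the chain rule. This proves the first claim. The first wrong decision of the decoder is a MAP error made with the correct earlier bits. Therefore,~\eqref{errorZ} and the union bound give $\Pr\{\hat W\ne W\}\le\sum_{i}\sum_{k\in\mathcal{J}_i}Z_{i,k}\le mn\cdot n^{-4}$.
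\end{IEEEproof}

\section{Problem Formulation of the AWGN Channel and the Input Alphabet}\label{secAWGN}
\subsection{Uniform-Input Polar Codes for the AWGN Channel}
\begin{Definition}[{\cite[Sec.~IV]{FongTan17}}]\label{defAWGN}
Let $\mathcal{A}$ be a set of $n$ real numbers with $\frac1n\sum_{a\in\mathcal{A}}a^2\le P$. Any bijection $\{0,1\}^m\to\mathcal{A}$ turns~\eqref{channelLaw} into a MAC with $m$ binary inputs. The code in Definition~\ref{defMAC} for this MAC is called an \emph{$(n,\mathcal{J}_{[m]},P,\mathcal{A})_{\text{avg}}$-polar code}. The associated \emph{$(n,\mathcal{J}_{[m]},P,\mathcal{A})_{\text{peak}}$-polar code} has the same decoder, but its encoder sends $0$ in place of any symbol that would raise the total energy above $nP$.
\end{Definition}

The symbols sent by the former code are i.i.d.\ and uniform on $\mathcal{A}$ because $G_n$ is invertible. The latter code always obeys the peak power constraint. The formulation in~\cite{FongTan17} also permits a second copy of the origin in $\mathcal{A}$, which we will not need.

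\subsection{The Centroid Alphabet}
The following lemma, proved in Appendix~\ref{appAlphabet}, specifies our choice of $\mathcal{A}$.

\begin{Lemma}\label{lemmaAlphabet}
Let $\delta\triangleq5n^{-1/4}$, and let $\tilde X$ be Gaussian with mean $0$ and variance $Q\triangleq P/(1+\delta)$. Partition $\mathbb{R}$ into $n$ intervals, called cells, each of which contains $\tilde X$ with probability $1/n$. Let $X$ be the conditional expectation of $\tilde X$ given its cell. Then $X$ is uniform on a set $\mathcal{A}$ of $n$ real numbers, $\E[X^2]\le P$, and
\begin{equation}
I(X;X+N)\ge\mathrm{C}(P)-\frac{4+21P}{n^{1/4}} \label{alphabetRate}
\end{equation}
where $N$ is an independent standard normal random variable. In addition, i.i.d.\ copies $X_1,\ldots,X_n$ of $X$ satisfy
\begin{equation}
\Pr\left\{\frac1n\sum_{k=1}^nX_k^2>P\right\}\le e^{-\sqrt n}. \label{alphabetPower}
\end{equation}
\end{Lemma}

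\section{Scaling Exponent and Main Result}\label{secMain}
\begin{Definition}[{\cite[Sec.~V]{FongTan17}}]\label{defExponent}
For $P>0$ and $\varepsilon\in(0,1)$, the \emph{scaling exponent} is
\[
\mu_{P,\varepsilon}^{\text{\tiny PC-AWGN}}\triangleq\liminf_{m\to\infty}\ \inf\ \frac{-\log n}{\log\left|\mathrm{C}(P)-\frac1n\sum_{i=1}^m|\mathcal{J}_i|\right|},
\]
where the infimum is over all $(n,\mathcal{J}_{[m]},P,\mathcal{A})_{\text{peak}}$-polar codes with $\Pr\{\hat W\ne W\}\le\varepsilon$.
\end{Definition}

\begin{Theorem}\label{thmMain}
Fix a $P>0$ and let $t^*\triangleq t+4+21P$. For every $n=2^m$, the $(n,\mathcal{J}_{[m]}^{\text{SE}},P,\mathcal{A})_{\text{peak}}$-polar code with $\mathcal{A}$ as in Lemma~\ref{lemmaAlphabet} satisfies
\begin{equation}
\frac1n\sum_{i=1}^m|\mathcal{J}_i^{\text{SE}}|\ge\mathrm{C}(P)-\frac{t^*\log n}{n^{1/4.7}} \label{mainRate}
\end{equation}
and
\begin{equation}
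\Pr\{\hat W\ne W\}\le\frac{\log n}{n^3}+e^{-\sqrt n}. \label{mainError}
\end{equation}
Consequently, $\mu_{P,\varepsilon}^{\text{\tiny PC-AWGN}}\le4.7$ for every $\varepsilon\in(0,1)$.
\end{Theorem}
\begin{IEEEproof}
The MAC in Definition~\ref{defAWGN} has $C_{\text{sum}}=I(X;X+N)$, so~\eqref{mainRate} follows from Proposition~\ref{propMAC} and~\eqref{alphabetRate}. The two codes in Definition~\ref{defAWGN} send the same codeword outside the event in~\eqref{alphabetPower}, so~\eqref{mainError} follows from Proposition~\ref{propMAC} and the union bound.

It remains to bound the scaling exponent. Should the rate be $\mathrm{C}(P)$ or more, freeze message bits one at a time until it falls below $\mathrm{C}(P)$. This preserves~\eqref{mainError} and leaves a gap of at most $1/n$. In either case, the gap to capacity lies in $(0,\,t^*n^{-1/4.7}\log n]$, so the ratio in Definition~\ref{defExponent} is at most $4.7+o(1)$. Since the right side of~\eqref{mainError} is below $\varepsilon$ for all large $n$, the claim follows.
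\end{IEEEproof}

\begin{Remark}
The statement of~\cite[Th.~1]{FongTan17} has $\beta=4.714$ in place of $4.7$ and $e^3e^{-n^{1/2-1/\beta}}$ in place of $e^{-\sqrt n}$. It is therefore implied by Theorem~\ref{thmMain} at every blocklength, with the same class of codes and the same rule for selecting the information sets.
\end{Remark}

\section{Concluding Remarks}\label{secConclusion}
We have derived the scaling bound of Fong and Tan from the polarization recursion~\eqref{recursion} and textbook inequalities. Along the way, Proposition~\ref{propCount} gives a computer-free proof of the binary bound $4.714$ of~\cite{MHU16}. Our constants were chosen for ease of checking, and $4.7$ does not improve on the computer-assisted binary bound $4.63$ of~\cite{WLVG23}. Since the alphabet costs only $O(n^{-1/4})$ in rate, any exponent $\mu\ge4$ that can replace $4.7$ in Proposition~\ref{propCount} can also replace it in Theorem~\ref{thmMain}. It would be interesting to know how far other functions of $(Z,S)$ can lower the exponent.

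\appendices
\section{Proof of Lemma~\ref{lemmaContraction}}\label{appContraction}
We first bound $S^+$ and $Z^-$ by means of a single functional. For a random variable $R\in[0,1]$ with independent copies $R_1$ and $R_2$, let
\[
\Lambda(R)\triangleq\E\left[\frac{R_1R_2(1-R_1)(1-R_2)}{1-(1-R_1)(1-R_2)}\right]=\sum_{\ell=1}^\infty\Big(\E\big[R(1-R)^\ell\big]\Big)^2,
\]
where the equality comes from the geometric series. The last identity in~\eqref{recursion} says that $1-S^+=(1-S)^2+\Lambda(B^2)$. Next, let $u\triangleq1-(1-B_1)(1-B_2)$ and $v\triangleq B_1B_2(1-B_1)(1-B_2)$. Then $\sqrt{1-T_1^2T_2^2}=\sqrt{u^2-2v}\le u-v/u$. Therefore,
\begin{equation}
S^+=2S-S^2-\Lambda(B^2)\qquad\text{and}\qquad Z^-\le2Z-Z^2-\Lambda(B). \label{deficits}
\end{equation}
In particular, $S^+\le2S$ and $Z^-\le2Z$. Both sides of~\eqref{contraction} thus vanish if $ZS=0$, and we assume $ZS>0$ from now on.

For $c\in(0,1)$, the Cauchy--Schwarz inequality with the sequence $(c^{\ell-1})_{\ell\ge1}$ gives
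\[
\sqrt{\Lambda(R)}\ge\sqrt{1-c^2}\;\E\left[\frac{R(1-R)}{1-c(1-R)}\right].
\]
Choosing $(R,c)=(B,\frac35)$ and $(R,c)=(B^2,\frac45)$, we obtain $\Lambda(B)\ge\bar f^{\,2}$ and $\Lambda(B^2)\ge\bar g^2$, where $\bar f\triangleq\E[f(B)]$, $\bar g\triangleq\E[g(B)]$,
\[
f(x)\triangleq\frac{4x(1-x)}{2+3x}\qquad\text{and}\qquad g(x)\triangleq\frac{3x^2(1-x^2)}{1+4x^2}.
\]
For all $x\in[0,1]$, we have
\begin{align*}
f(x)+g(x)-2x(1-x)&=\frac{15x^3(1-x)^2}{(2+3x)(1+4x^2)}\ge0,\\
f(x)+\frac x4-\frac{13}{8}x(1-x)&=\frac{x\,(10-39x+39x^2)}{8(2+3x)}\ge0,\\
g(x)+\frac{1-x^2}{4}-\frac{13}{8}x(1-x)&=\frac{(1-x)\big[(1-x)(2-9x+20x^2)+3x^2\big]}{8(1+4x^2)}\ge0,
\end{align*}
because $10-39x+39x^2$ and $2-9x+20x^2$ have negative discriminants. Let $\Delta\triangleq\E[B(1-B)]=Z+S-1$, and note that $0\le\Delta\le\min\{Z,S\}$. Setting $x=B$ and taking expectations, we obtain
\begin{equation}
\bar f+\bar g\ge2\Delta,\qquad\bar f\ge\tfrac{13}{8}\Delta-\tfrac14Z,\qquad\bar g\ge\tfrac{13}{8}\Delta-\tfrac14S. \label{threeBounds}
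\end{equation}
Since $\bar g^2/S\ge\bar g-S/4$ and $\bar f^{\,2}/Z\ge\bar f-Z/4$, it follows from~\eqref{deficits} and~\eqref{threeBounds} that
\begin{align}
S^+/S&\le2-S-\bar g^2/S\le2-\tfrac12S-\tfrac{13}{8}\Delta, \label{ratioS}\\
Z^-/Z&\le2-Z-\bar f^{\,2}/Z\le2-\tfrac12Z-\tfrac{13}{8}\Delta. \label{ratioZ}
\end{align}

Now define $p\triangleq(1+\Delta)S^+/S$ and $q\triangleq(1+\Delta)Z^-/Z$. Then
\begin{align}
\max\{p,q\}&\le(1+\Delta)(2-2\Delta)\le2, \label{side1}\\
\max\{p+2q,\,2p+q\}&\le(1+\Delta)\left(5-\tfrac{17}{4}\Delta\right)\le5+\tfrac{9}{272}<5.035, \label{side2}\\
p+q&\le(1+\Delta)(3-\Delta)-4\Delta^2\le3.2, \label{side3}
\end{align}
where
\begin{itemize}
\item \eqref{side1} uses the second bounds in~\eqref{ratioS} and~\eqref{ratioZ} together with $\Delta\le\min\{Z,S\}$;
\item \eqref{side2} is obtained by adding $S^+/S\le2-S$ to twice the second bound in~\eqref{ratioZ}, and likewise with the roles exchanged;
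\item \eqref{side3} uses the first bounds in~\eqref{ratioS} and~\eqref{ratioZ} together with $(Z+S)(\bar f^{\,2}/Z+\bar g^2/S)\ge(\bar f+\bar g)^2\ge4\Delta^2$, which holds by the Cauchy--Schwarz inequality and~\eqref{threeBounds}.
\end{itemize}

We claim that $p^{5/2}+q^{5/2}\le27/4$. As the constraints~\eqref{side1}--\eqref{side3} are symmetric, we may assume $p\le q$. They then confine $(p,q)$ to the pentagon with vertices
\[
(0,0),\quad(0,2),\quad(1.035,\,2),\quad(1.365,\,1.835),\quad(1.6,\,1.6).
\]
The convex function $p^{5/2}+q^{5/2}$ is maximized at a vertex. Its values there are at most $0$, $5.657$, $1.091+5.657$, $2.180+4.563$ and $2\times3.24$ respectively, all of which are below $6.75$. This proves the claim.

Finally, let $w\triangleq Z/(Z+S)$. Using $Z^+=Z^2$, $S^-=S^2$ and H\"older's inequality with exponents $7/5$ and $7/2$, we conclude that
\[
\left(\frac{Z^+S^+}{ZS}\right)^{5/7}+\left(\frac{Z^-S^-}{ZS}\right)^{5/7}=(wp)^{5/7}+\big((1-w)q\big)^{5/7}\le\big(p^{5/2}+q^{5/2}\big)^{2/7}\le2\lambda.
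\]

\section{Proof of Lemma~\ref{lemmaAlphabet}}\label{appAlphabet}
Each centroid lies in the interior of its cell, so $X$ is uniform on $n$ distinct points. Let $d\triangleq\E[(\tilde X-X)^2]$. By the orthogonality property of conditional expectation, $\E[X^2]=Q-d\le P$.

To show~\eqref{alphabetPower}, let $s\triangleq\delta/(2P)$. Jensen's inequality gives $\E[e^{sX^2}]\le\E[e^{s\tilde X^2}]=(1-2sQ)^{-1/2}=\sqrt{1+\delta}$. By Markov's inequality,
\[
\Pr\left\{\sum_{k=1}^nX_k^2>nP\right\}\le e^{-\frac n2(\delta-\ln(1+\delta))}\le e^{-n\delta^2/24}\le e^{-\sqrt n},
\]
where we used $\delta-\ln(1+\delta)=\int_0^\delta\frac{x}{1+x}\,\mathrm{d}x\ge\delta^2/12$ for $\delta\le5$.

To show~\eqref{alphabetRate}, we first bound $d$. Let $\psi(x)$ be the point of $[-L,L]$ nearest to $x$, where $L\triangleq\sqrt{Q}\,n^{1/4}$. The oscillations of $\psi$ on the $n$ cells sum to $2L$, so their squares sum to at most $4L^2$. Hence $\E[(\psi(\tilde X)-\psi(X))^2]\le4L^2/n$. Moreover, $\E[(\tilde X-\psi(\tilde X))^2]\le\E[\tilde X^4]/L^2=3Q^2/L^2$. Since $X$ is the best mean square estimate of $\tilde X$ from its cell,
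\begin{equation}
d\le\E\big[(\tilde X-\psi(X))^2\big]\le\frac{8L^2}{n}+\frac{6Q^2}{L^2}=\frac{14Q}{\sqrt n}. \label{distortion}
\end{equation}

Let $D$ be the relative entropy, in nats, of the law of $X+N$ with respect to the law of $\tilde X+N$. Two unit-variance Gaussian laws with means $x$ and $\tilde x$ have relative entropy $(x-\tilde x)^2/2$, so $D\le d/2$ by the joint convexity of relative entropy. Since $\tilde X+N$ is Gaussian with mean $0$ and variance $1+Q$, and $\E[(X+N)^2]=1+Q-d$, the differential entropy of $X+N$ in nats equals
\[
\frac12\ln\big(2\pi(1+Q)\big)+\frac{1+Q-d}{2(1+Q)}-D.
\]
Subtracting the differential entropy $\frac12\ln(2\pi e)$ of $N$ and using $1+P\le(1+\delta)(1+Q)$, we obtain
\[
I(X;X+N)\ln2=\frac12\ln(1+Q)-\frac{d}{2(1+Q)}-D\ge\frac12\ln(1+P)-\frac\delta2-d.
\]
By~\eqref{distortion}, we have $\delta/2+d\le(2.5+14P)n^{-1/4}$, and~\eqref{alphabetRate} follows because $1/\ln2<1.5$.

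\end{document}
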